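\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\cG{{\mathcal G}}
\def\cY{{\mathcal Y}}
\def\sE{{\mathscr E}}
\def\sL{{\mathscr L}}
\def\sO{{\mathscr O}}
\def\fm{{\mathfrak m}}
\def\PP{{\mathbb P}}
\def\vp{\varphi}
\def\Hom{\operatorname{Hom}}
\def\Spec{\operatorname{Spec}}
\def\res{\operatorname{res}}
\def\rk{\operatorname{rk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Special determinants and redundant Brill-Noether equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Osserman's dimension bounds for higher-rank
Brill-Noether loci with fixed special determinant. If sections are allowed a
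pole at one point, the locus is cut out by the coefficients of their polar
parts. The residue theorem gives relations among these equations, and
Nakayama's lemma discards the redundant ones. The proof needs neither
isotropic Grassmannians nor the classification of trivectors. It works in
every characteristic and in families.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to prove the main theorem of Osserman's paper
\cite{os2} by counting equations. As in its predecessor \cite{os1}, the
ground field $F$ is algebraically closed, of any characteristic. Let $C$ be a
smooth projective curve of genus $g$ with canonical bundle $\omega$, and let
$\sL$ be a line bundle of degree $d$ on $C$.

For $r\geq 2$, write $\cG^k_{r,\sL}(C)$ for the stack of triples consisting
of a vector bundle $\sE$ of rank $r$, an isomorphism $\det\sE\cong\sL$, and a
subspace $V\subseteq H^0(C,\sE)$ of dimension $k$. We omit the isomorphism
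from the notation. The usual construction of this stack bounds the dimension
of its components from below by
$$\rho-g:=(r^2-1)(g-1)-k(k-d+r(g-1)).$$
The theorem improves this bound when $\sL$ is special.

\begin{thm}[{Osserman \cite[Theorem 1.1]{os2}}]\label{thm:main}
Assume that $h^1(C,\sL)\geq m$, and let $(\sE,V)$ be a point of
$\cG^k_{r,\sL}(C)$ of one of the following three types.
\begin{itemize}
\item[(I)] $k=r$, and no subbundle of $\sE$ of rank $r-2$ contains $V$.
\item[(II)] $k=r+1$, $m=1$, and no subbundle of $\sE$ of rank $r-2$ contains
an $r$-dimensional subspace of $V$.
\item[(III)] $r=3$, $k\in\{5,6\}$, $m=1$, and no line subbundle of $\sE$
contains a $2$-dimensional subspace of $V$.
\end{itemize}
Then each component of $\cG^k_{r,\sL}(C)$ through $(\sE,V)$ has dimension at
least
\begin{equation}\label{eq:bound}
\rho-g+m\binom{k}{r}.
\end{equation}
\end{thm}

The proof has two independent parts. In \S\ref{sec:linear} we attach to
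$(\sE,V)$ a linear map $\delta$, defined on a space of dimension
$m\binom{k}{r}$, and show that it is injective in cases (I)--(III). In
\S\ref{sec:count} we show, for every $(\sE,V)$, that $\rk\delta$ of the usual
local equations of $\cG^k_{r,\sL}(C)$ can be omitted.

\begin{rems}
(i) The same proof gives the version for families, \cite[Theorem 3.4]{os2};
see Theorem \ref{thm:families}. The sharpness of the bound for $r=k=2$ is a
separate result of \cite{os2}, which we do not revisit.

(ii) We use Riemann-Roch, Serre duality, the residue theorem, cohomology and
base change, Nakayama's lemma and Krull's height theorem. From moduli theory
we need only the standard fact that the stack of rank-$r$ bundles with an
isomorphism $\det\sE\cong\sL$ is smooth over the base, of relative dimension
$(r^2-1)(g-1)$.
\end{rems}

The idea that the residue theorem accounts for the excess dimension is not
new. It goes back to Mumford's work on theta characteristics \cite{mum}, and
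it underlies the bound of Bertram-Feinberg \cite{bf} and Mukai \cite{muk} for
$r=2$ and $\sL=\omega$, as well as Osserman's generalizations. In \cite{os2},
residues define alternating $r$-linear forms on the sections of
$\sE(D)/\sE(-(r-1)D)$. The proof there establishes a relative smoothness
criterion for Grassmannians of simultaneously isotropic subspaces, and uses
an incidence correspondence to bound the codimension of a locus of subspaces
lying in two isotropic subbundles. It then chooses $D$ by a boundedness
argument so that the criterion applies, and concludes as in
\cite[\S 5]{os1}. Case (III) also relies on the classification of trivectors
in dimension at most $6$.

Here one expansion of a wedge product replaces those geometric steps, and the
fact that a line meets a quadric replaces the classification. Our $\delta$ is
the counterpart on global sections of the map in \cite[Lemma 2.2]{os2}. The
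easy injectivity argument in cases (I) and (II), and the idea of looking for
a decomposable contraction in case (III), come from
\cite[Propositions 2.5 and 2.6]{os2}. The general principle that relations
among obstructions improve a dimension bound is familiar from semiregularity
\cite{bl} and cosections \cite{kl}, although we use neither theory.

Later work has treated parts of the problem. Grzegorczyk and Newstead
\cite{gn} compute dimensions directly for certain stable coherent systems
with $k\leq r+1$. Zhang \cite{zh} simplifies the linear algebra of \cite{os1}
and obtains new bounds in rank $2$ on Petri curves. In particular, he shows
in rank $2$ that Osserman's smoothness criterion amounts to the injectivity
of the map we call $\delta$. To pass from there to a dimension bound he
invokes \cite[Proposition 2.4]{os2}. We know of no earlier proof of the whole
of Theorem \ref{thm:main} other than the original one.

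\section{Contractions of multivectors}\label{sec:linear}

Fix a point $(\sE,V)$ of $\cG^k_{r,\sL}(C)$ and an $m$-dimensional subspace
$$H\subseteq\Hom(\sL,\omega)=H^1(C,\sL)^*.$$
For $\lambda\in V^*$, let $\iota_\lambda:\bigwedge^pV\to\bigwedge^{p-1}V$ be
the contraction
$$\iota_\lambda(v_1\wedge\dots\wedge v_p)=\sum_{j=1}^p(-1)^{j-1}
\lambda(v_j)\,v_1\wedge\dots\wedge\widehat{v_j}\wedge\dots\wedge v_p.$$
Its kernel is $\bigwedge^p(\ker\lambda)$. Contractions anticommute, and
$\iota_\lambda\iota_\lambda=0$.

\begin{defn}
The linear map $\delta:H\otimes\bigwedge^rV\to V\otimes\Hom(\sE,\omega)$ is
given by
\begin{equation}\label{eq:delta}
\delta(\xi\otimes v_1\wedge\dots\wedge v_r)=\sum_{j=1}^r v_j\otimes
\xi(v_1\wedge\dots\wedge v_{j-1}\wedge(\,\cdot\,)\wedge v_{j+1}\wedge\dots
\wedge v_r).
\end{equation}
\end{defn}

Equivalently, applying $\lambda\in V^*$ to the first factor of
$\delta(\xi\otimes w)$ gives the homomorphism
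$\xi((\,\cdot\,)\wedge\iota_\lambda w)$. The wedge pairing
$\sE\otimes\bigwedge^{r-1}\sE\to\sL$ is perfect, so for $\xi\neq0$ we have
\begin{equation}\label{eq:kernel}
\delta(\xi\otimes w)=0\iff\text{every $\iota_\lambda w$ maps to zero in }
H^0(C,\textstyle\bigwedge^{r-1}\sE).
\end{equation}

\begin{prop}\label{prop:injective}
In each of the cases {\rm(I)--(III)}, the map $\delta$ is injective.
\end{prop}

\begin{proof}
In each case $H$ or $\bigwedge^rV$ is one-dimensional. So if $\delta$ is not
injective, its kernel contains a tensor $\xi\otimes w\neq0$, and
\eqref{eq:kernel} applies to $w$.

\emph{Cases} (I) \emph{and} (II). As $k\leq r+1$, we can write
$w=v_1\wedge\dots\wedge v_r$ with the $v_j$ independent in $V$. By
\eqref{eq:kernel}, any $r-1$ of the $v_j$ are dependent at the generic point
of $C$. Hence all of them lie in one subbundle of rank $r-2$, contrary to
hypothesis.

\emph{Case} (III). It suffices to find a contraction of $w$ of the form
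$u\wedge u'\neq 0$ with $u,u'\in V$. Indeed, \eqref{eq:kernel} then puts $u$
and $u'$ in a common line subbundle, contrary to hypothesis.

Replace $V$ by a minimal subspace whose third exterior power contains $w$.
Then $3\leq\dim V\leq6$, and $\lambda\mapsto\iota_\lambda w$ is injective on
$V^*$. Since $V$ lies in no line subbundle, there is a point $Q\in C$ and a
surjection $(\lambda,\mu):V\to F^2$ which factors through the fiber $\sE|_Q$.
The functional $\iota_\mu\iota_\lambda$ on $\bigwedge^2V$ factors through
$\bigwedge^2\sE|_Q$, so \eqref{eq:kernel} gives
$$\nu(\iota_\mu\iota_\lambda w)=\iota_\mu\iota_\lambda(\iota_\nu w)=0
\quad\text{for all }\nu\in V^*.$$
Thus $\iota_\mu\iota_\lambda w=0$. The independent bivectors
$\iota_\lambda w$ and $\iota_\mu w$ are therefore killed by both
$\iota_\lambda$ and $\iota_\mu$. So they span a line in $\PP(\bigwedge^2U)$,
where $U=\ker\lambda\cap\ker\mu$. As $\dim U\leq4$, the decomposable
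bivectors form either the whole of $\PP(\bigwedge^2U)$ or the Pl\"ucker
quadric hypersurface. The line meets this locus, which gives the required
contraction.
\end{proof}

\section{Application to Brill-Noether loci}\label{sec:count}

The next statement requires no hypothesis on the pair $(\sE,V)$.

\begin{prop}\label{prop:count}
Each component of $\cG^k_{r,\sL}(C)$ through $(\sE,V)$ has dimension at least
$\rho-g+\rk\delta$.
\end{prop}

\begin{proof}
\emph{The equations.} Choose a point $P\in C$, a local parameter $t$ at $P$,
and $N>0$ with $H^1(C,\sE(NP))=0$. Let $\cY$ be the stack of rank-$r$ bundles
$\sE'$ with $H^1(C,\sE'(NP))=0$, equipped with an isomorphism
$\det\sE'\cong\sL$ and a $k$-dimensional subspace of $H^0(C,\sE'(NP))$. This
is a Grassmann bundle over an open substack of the stack of bundles with
determinant $\sL$. It is therefore smooth of dimension
$$(r^2-1)(g-1)+k(d+rN-r(g-1)-k)=\rho-g+krN.$$
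Near $(\sE,V)$, the stack $\cG^k_{r,\sL}(C)$ is the closed substack of $\cY$
on which the chosen sections have no pole at $P$.

Take a smooth chart of $\cY$, and let $(R,\fm)$ be its local ring at an
$F$-point above $(\sE,V)$. On $C_R$ we have a bundle $\widetilde\sE$ with
determinant $\sL_R$. Choose a basis
$s_1,\dots,s_k\in H^0(C_R,\widetilde\sE(NP))$ of the universal subspace. It
reduces modulo $\fm$ to a basis $v_1,\dots,v_k$ of $V$. Trivialize
$\widetilde\sE$ over the local ring $R[[t]]$, and split each section into its
polar and regular parts:
$$s_j=a_j+b_j,\qquad a_j\in\bigoplus_{n=1}^N t^{-n}R^r,\qquad
b_j\in R[[t]]^r.$$
The $krN$ coefficients of $a_1,\dots,a_k$ generate the ideal $I\subseteq\fm$
of $\cG^k_{r,\sL}(C)$, and $b_j$ reduces to $v_j$ modulo $\fm$. By Krull's
height theorem, it is enough to generate $I$ by $krN-\rk\delta$ elements. By
Nakayama's lemma, it is then enough to find $\rk\delta$ independent
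$F$-linear relations among the $krN$ generators in $I/\fm I$.

\emph{The relations.} Given
$\Phi=\sum_{j=1}^k v_j\otimes\vp_j\in V\otimes\Hom(\sE,\omega)$, expand each
$\vp_j$ at $P$ as a row vector with entries in $F[[t]]\,dt$, and put
$$\ell(\Phi)=\sum_{j=1}^k\res\vp_j(a_j)\in I,$$
where $\res$ takes the coefficient of $dt/t$. This is an $F$-linear
combination of our generators. Its vector of coefficients in $F^{krN}$
consists of the Taylor coefficients of order less than $N$ of the $\vp_j$.
That vector determines $\Phi$, because
$$\Hom(\sE,\omega(-NP))=H^1(C,\sE(NP))^*=0.$$
So it remains only to show that $\ell(\Phi)\in\fm I$ for $\Phi$ in the image
of $\delta$. By linearity, and after renumbering the basis, we may take
$\Phi=\delta(\xi\otimes v_1\wedge\dots\wedge v_r)$.

Since the determinant is fixed, we can form the differential
$$\xi(s_1\wedge\dots\wedge s_r)\in H^0(C,\omega(rNP))\otimes_FR.$$
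It has no pole away from $P$, so the residue theorem on $C$ gives
\begin{equation}\label{eq:residue}
\res\,\xi\bigl((a_1+b_1)\wedge\dots\wedge(a_r+b_r)\bigr)=0.
\end{equation}
Expand the product. The term containing no $a_j$ is regular and has no
residue. A term containing two or more of the $a_j$ has residue in
$I^2\subseteq\fm I$. In a term containing exactly one $a_j$, the coefficients
of $a_j$ lie in $I$, so the residue modulo $\fm I$ depends only on the
reduction of everything else modulo $\fm$. Hence \eqref{eq:residue} yields
$$\sum_{j=1}^r\res\,\xi(v_1\wedge\dots\wedge v_{j-1}\wedge a_j\wedge
v_{j+1}\wedge\dots\wedge v_r)\equiv0\pmod{\fm I}.$$
By \eqref{eq:delta}, the left side is $\ell(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:injective} gives $\rk\delta=m\binom{k}{r}$. Now apply
Proposition \ref{prop:count}.
\end{proof}

The curve and the determinant may also move. We write $\cG^k_{r,\sL}(C/S)$ for
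the corresponding stack over a base $S$.

\begin{thm}\label{thm:families}
Let $C/S$ be a family of smooth projective curves of genus $g$, where $S$ is
equidimensional and of finite type over a field. Let $\sL$ be a line bundle
of relative degree $d$ whose fiberwise $h^1$ is constant and at least $m$.
Let $(\sE,V)$ be a geometric point of $\cG^k_{r,\sL}(C/S)$ over $s$, and form
$\delta$ on the fiber $C_s$. Then each component through $(\sE,V)$ has
dimension at least
$$\dim S+\rho-g+\rk\delta.$$
In cases {\rm(I)--(III)} this number is $\dim S+\rho-g+m\binom{k}{r}$.
\end{thm}

\begin{proof}
Dimensions are unaffected by extending the field, passing to the reduced
base, and taking an \'etale neighborhood. We may thus assume that $S$ is
reduced and of finite type over $F$, that $s\in S(F)$, and that $C/S$ has a
section $P$, with local equation $t$. By Serre duality and Grauert's theorem,
each $\xi\in H$ extends to a homomorphism $\sL\to\omega_{C/S}$ over a
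neighborhood of $s$.

Now repeat the proof of Proposition \ref{prop:count}. The stack $\cY$ is
smooth over $S$, so it is reduced and of pure dimension $\dim S+\rho-g+krN$.
Krull's theorem applies as before, and only \eqref{eq:residue} needs a new
justification. Its left side vanishes at every geometric point of $\Spec R$,
by the residue theorem on the corresponding fiber. It is therefore zero,
since $R$ is reduced. The last assertion follows from Proposition
\ref{prop:injective}.
\end{proof}

\section{Further discussion}

Proposition \ref{prop:count} gives the bound \eqref{eq:bound} whenever
$\delta$ is injective. The examples below, which are not needed for Theorem
\ref{thm:main}, illustrate this condition.

\begin{ex}
For $r=2$ and $m\leq2$, the map $\delta$ is always injective. This recovers
the bound of \cite{bf,muk} and that of \cite[Theorem 1.3]{os1}; compare
\cite[\S 3]{zh}.

For $m=1$, injectivity is immediate from \eqref{eq:kernel}. For $m=2$, let
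$\xi_1,\xi_2$ be a basis of $H$, and suppose that
$\delta(\xi_1\otimes w_1+\xi_2\otimes w_2)=0$. The rational function
$f=\xi_2/\xi_1$ is nonconstant, and for every $\nu\in V^*$ we have
$\iota_\nu w_1+f\iota_\nu w_2=0$ as a rational section of $\sE$. Regard
$w_1,w_2$ as alternating forms on $V^*$. For $Q$ not a pole of $f$, let
$W_Q\subseteq V^*$ consist of the functionals factoring through $\sE|_Q$.
Then $W_Q$ lies in the radical of $w_1+f(Q)w_2$. So $w_1$ and $w_2$ both
vanish on $W_Q\times W_{Q'}$ whenever $f(Q)\neq f(Q')$. The spaces $W_Q$ span
$V^*$ as $Q$ runs over any infinite set. Varying first $Q'$ and then $Q$, we
obtain $w_1=w_2=0$.
\end{ex}

\begin{ex}
In case (II), the restriction $m=1$ can be dropped if $V$ generically
generates $\sE$. View a nonzero element of $H\otimes\bigwedge^rV$ as a
section of $\omega\otimes\sL^{-1}\otimes\bigwedge^rV$. Since $k=r+1$, its
value at a general point $Q$ is a nonzero tensor
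$\xi_Q\otimes v_1\wedge\dots\wedge v_r$. The $v_j$ span a hyperplane of $V$,
and $V$ surjects onto $\sE|_Q$, so some $r-1$ of them are independent at $Q$.
Formula \eqref{eq:delta}, evaluated at $Q$, shows that the image under
$\delta$ is nonzero.
\end{ex}

\begin{ex}
When $\delta$ is not injective, \eqref{eq:bound} can fail. Take $C=\PP^1$,
$\sL=\sO(-2)$, $r=k=3$ and $m=1$. On the open substack where
$H^1(C,\sE(1))=0$, every summand of $\sE$ has degree at least $-2$. Since
$\chi(\sE)=1$, three independent sections force two summands $\sO(-2)$. The
only point of this substack is thus $\sE=\sO(2)\oplus\sO(-2)^{\oplus2}$, with
$V=H^0(C,\sE)$, and here $\delta=0$. The automorphisms of $\sE$ of
determinant $1$ form a group of dimension $14$, so the substack has dimension
$-14=\rho-g$. The bound of Proposition \ref{prop:count} is attained.
\end{ex}

\end{document}
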